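\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,enumerate,hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}

\def\RR{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\Y{\mathcal Y}
\def\<{\langle}
\def\>{\rangle}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\ee{\mathsf e}
\def\KL{\mathrm{KL}}
\def\mmse{\mathrm{mmse}}
\def\hist{\mathrm{hist}}
\def\law{\mathrm{law}}

\title{On Bayesian estimation and variational approaches under general noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under white Gaussian noise, the minimum mean squared error (MMSE) denoiser of any prior solves a penalized least squares problem. Gribonval and Nikolova showed that in dimension two or more this fails for every other additive noise. They asked which noise models lead to a variational MMSE estimator once the data-fidelity term may be chosen, and they noted that their penalties are not constructive.

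We answer this question for high-dimensional inverse problems with a Gaussian measurement matrix, where the obstruction turns out to disappear. Take {\em any} prior, with no independence or log-concavity assumption, and {\em any} additive noise with a continuous density satisfying mild tail conditions, such as Laplacian, Cauchy or multimodal noise. Away from phase transitions, the MMSE estimator is asymptotically the {\em global} minimizer of an explicit objective function. The data-fidelity term is separable. The penalty is the one whose proximity operator is the {\em Gaussian} MMSE denoiser of the prior, whatever the actual noise. The remaining scalar parameter is selected by the minimization itself.

For non-additive noise, and priors whose energy and posterior variance concentrate, the same functions give the MMSE estimator under a norm constraint if the likelihood is log-concave. This covers Poisson, logistic and one-bit measurements. A further constraint on a histogram removes the need for log-concavity.

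These results prove an equivalence between Bayesian inference and M-estimation that Advani and Ganguli derived heuristically for i.i.d.\ log-concave priors and log-concave noise, and extend it well beyond that setting.
\end{abstract}

\maketitle

\section{Introduction and overview}

We consider the recovery of a signal $X\in\RR^n$ from $m$ noisy linear measurements. The measurement matrix $A$ has rows $a_i$, and the observation $Y_i$ is drawn from a density $p(y|z)$ with $z=\<a_i,X\>$. The function $p$ is the {\em noise model}. It may describe additive noise, photon counts, or quantization. Two families of estimators are in common use.

{\bf Variational approaches:} one picks a loss $\ell$ and a penalty $\ph$, and solves
\begin{equation}\label{var}
\min_x\ \sum_{i=1}^m \ell(Y_i,\<a_i,x\>)+\ph(x).
\end{equation}

{\bf Bayesian estimation:} one gives $X$ a prior distribution $P$ and computes $\E(X|A,Y)$, the estimator with minimum mean squared error (MMSE).

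If $\ell$ and $\ph$ are the negative logarithms of the likelihood and of the prior, then \eqref{var} returns the mode of the posterior, which can be much less accurate than its mean. This paper shows that another choice of $\ell$ and $\ph$ returns the mean.

\subsection{Exact identities, and the obstruction due to the noise}
Gribonval \cite{G11} proved that, for white Gaussian noise and any prior, the MMSE denoiser is the proximity operator of a possibly nonconvex penalty. Gribonval and Machart \cite{GM13} treated linear inverse problems with Gaussian noise, using a penalty that depends on the measurement matrix.

Gribonval and Nikolova \cite{GN21} then found the limits of such identities. Suppose that the data-fidelity term is quadratic and that the identity must hold for all priors. Scalar additive noise must then be log-concave, and multivariate additive noise must be white and Gaussian. Multivariate Laplacian and Poisson noise both fail. Their paper ends its overview with two problems. The first is to find the noise models for which a suitable data-fidelity term restores a variational expression, Poisson noise being singled out. The second is to go beyond the mere existence of a penalty.

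\subsection{Writing certain MMSE estimators as M-estimators in high dimension}
A separate line of work takes $A$ Gaussian, with $m$ proportional to $n$. Bean, Bickel, El Karoui and Yu \cite{BBEY13} found the best convex loss for unpenalized regression with log-concave noise. Advani and Ganguli \cite{AG16} argued that, when the prior is i.i.d.\ and both the prior and the likelihood are log-concave, a smoothed loss and a smoothed penalty make \eqref{var} equivalent to MMSE estimation. Their derivation, which they describe as heuristic, matches the fixed points of two message passing algorithms. Aubin et al.\ \cite{AKLZ20} used the same matching for perceptron models.

Convex problems cannot go much further. With Gaussian noise and an i.i.d.\ prior that is not log-concave, convex penalties stay away from the Bayes risk at high signal-to-noise ratio \cite{CM22}; see also \cite{TYR26}. For nonconvex problems, matching fixed points only exhibits a stationary point, and the difficulty is to show that no other point does better.

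Several results approach this difficulty. Vilucchio et al.\ \cite{VDRGK25} compute the minimum of separable nonconvex problems under stability conditions, which have to be checked at the optimizer of an auxiliary saddle point problem. The iterates of message passing are described in \cite{LAP26} for nonconvex problems and in \cite{MMB16,BMN20} for non-separable denoisers. For Gaussian noise and i.i.d.\ priors, Celentano, Fan, Lin and Mei \cite{CFLM23} show that the related TAP free energy \cite{KMTZ14} has a {\em local} minimizer near the posterior mean; the spherical prior is studied in \cite{LY26}. To our knowledge, no earlier work identifies the global minimizer with the posterior mean for general non-Gaussian noise, even when the prior is i.i.d.

\subsection{Contribution: an explicit variational expression of MMSE estimators}

\subsubsection{Setting and objective function}
For each $n$, let $X\sim P=P_n$. We assume that, for some $R\ge1$,
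\begin{equation}\label{prior}
\sup_n \E\|X\|^4/n^2<\infty,\qquad \PP(\|X\|\le R\sqrt n)\to1,
\end{equation}
and we set $\B:=\{x:\|x\|\le 2R\sqrt n\}$. The rows $a_1,a_2,\dots$ are i.i.d.\ $\N(0,I/n)$ and independent of $X$. Given $X$ and the rows, the $Y_i$ are independent with densities $p(\cdot|\<a_i,X\>)$. The reference measure $dy$ is Lebesgue measure on $\RR$ or counting measure on $\mathbb Z$. We write
\[
\D_k:=(a_i,Y_i)_{i\le k},\qquad x_k:=\E(X|\D_k),\qquad \mmse_k:=\tfrac1n\E\|X-x_k\|^2 .
\]
We observe $\D_m=(A,Y)$, where $m/n\to\delta\in(0,\infty)$. The MMSE estimator is $x_m$, and the posterior variance per entry is $V:=\frac1n\E(\|X-x_m\|^2\,|\,\D_m)$.

\begin{definition}\label{reg}
The sequence of problems is {\em regular} if
\[
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \big(\mmse_{\lfloor(1-\eps)m\rfloor}-\mmse_{\lceil(1+\eps)m\rceil}\big)=0.
\]
\end{definition}

This only excludes sampling rates at which the MMSE jumps. Since $\mmse_k$ is monotone in $k$, Helly's theorem shows that any sequence of priors has a subsequence along which all but countably many $\delta$ are regular.

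We now define the objective function. Throughout, $\xi\sim\N(0,1)$. For $v,\gamma>0$, let $p_v(y|\omega):=\E\,p(y|\omega+\sqrt v\,\xi)$ and
\begin{align}
\ell_v(y,z)&:=\sup_{\omega\in\RR}\Big\{-\log p_v(y|\omega)-\tfrac1{2v}(z-\omega)^2\Big\},\label{loss}\\
\ph_\gamma(x)&:=\sup_{r\in\RR^n}\Big\{-\log \E\, e^{-\frac\gamma2\|r-X\|^2}-\tfrac\gamma2\|x-r\|^2\Big\}.\label{pen}
\end{align}
The loss is that of \cite{BBEY13,AG16}. The penalty is that of \cite{G11}: the proximity operator of $\ph_\gamma/\gamma$ is the MMSE denoiser of $X$ under white Gaussian noise of variance $1/\gamma$. We tie $\gamma$ to $v$ through a Fisher information. With $g(y,\omega):=\partial_\omega\log p_v(y|\omega)$, set
\begin{equation}\label{gamma}
J=J(v):=\E\,g(Y,\omega)^2,\qquad \gamma=\gamma(v):=\tfrac mnJ(v),
\end{equation}
where $\omega\sim\N(0,1-v)$ and $Y\sim p_v(\cdot|\omega)$. For additive noise the law of $\omega$ is irrelevant, so $J(v)$ is defined for all $v>0$. Finally,
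\begin{equation}\label{H}
H_v(x,z):=\sum_{i=1}^m\ell_v(Y_i,z_i)+\ph_{\gamma(v)}(x)-\tfrac m2\,vJ(v),\qquad H_v(x):=H_v(x,Ax).
\end{equation}
For fixed $v$, minimizing $H_v(x)$ is a problem of the form \eqref{var}. Neither the loss nor the penalty depends on the entries of $A$.

\subsubsection{Additive noise}

\begin{theorem}[additive noise, any prior]\label{thmadd}
Let $p(y|z)=p(y-z)$, where $p$ is a bounded, continuous, positive density on $\RR$ with finite entropy, such that for some $C$
\begin{equation}\label{growth}
-\log p(w+u)\le C\big(1+|\log p(w)|+u^2\big),\qquad \forall\, w,u\in\RR.
\end{equation}
Consider any priors satisfying \eqref{prior}, and assume that the sequence of problems is regular.
\begin{enumerate}[\rm(a)]
\item If $V$ converges in probability to a constant $v>0$, then any $\hat x\in\arg\min_{x\in\B}H_v(x)$ satisfies
\[
\tfrac1n\,\E\|\hat x-\E(X|A,Y)\|^2\to0 .
\]
\item With no assumption on $V$, let $(\hat x_\eta,\hat v_\eta)$ minimize $H_v(x)-\eta nv$ over $x\in\B$ and $v\in\V_n:=\frac1n\mathbb Z\cap(0,2R^2]$, where $\eta>0$. Then
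\[
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \tfrac1n\,\E\|\hat x_\eta-\E(X|A,Y)\|^2=0 .
\]
\end{enumerate}
\end{theorem}

The estimator in (b) requires no knowledge of the Bayes risk. After averaging over the number of measurements, regularity is not needed and the result is uniform over priors.

\begin{corollary}[uniformity over priors]\label{coruni}
Let $p$ be as in Theorem~\ref{thmadd} and $0<\delta_1<\delta_2$. There is $C=C(p,R,\delta_1,\delta_2)$ such that, for $0<\eta\le1/4$,
\[
\limsup_{n\to\infty}\ \sup_P\ \frac1n\sum_{\delta_1n\le m\le\delta_2n}\frac1n\,\E\|\hat x_\eta-\E(X|A,Y)\|^2\le C\eta^{1/4},
\]
where the supremum is over all probability distributions on the ball of radius $R\sqrt n$.
\end{corollary}

\begin{example}
The assumptions on $p$ hold for generalized Gaussian noise with any exponent in $(0,2]$, for Student and Cauchy noise, and for finite Gaussian mixtures. They thus cover Laplacian noise and the exponents below one, for which \cite{GN21} gives negative results. If the prior is i.i.d., then $\ph_\gamma$ is separable, so a separable M-estimator attains the Bayes risk. Appendix~\ref{worked} gives explicit formulas in one case.
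\end{example}

\subsubsection{General noise models}
A noise model is {\em even} if $p(\cdot|z)$ and $p(\cdot|-z)$ define the same law for almost every $z$. Such measurements carry no information on the sign of $X$, and we leave them aside.

We write $\hist(y,z)$ for the empirical distribution of the pairs $(y_i,z_i)$. Distributions on $\RR$ or $\RR^2$ are compared with $d(\mu,\mu'):=\sum_{j\ge1}2^{-j}|\int f_j\,d(\mu-\mu')|$. Here $(f_j)$ is a fixed sequence of $1$-Lipschitz functions, bounded by $1$, such that $d$ metrizes weak convergence. With $(Y,\omega)$ as in \eqref{gamma}, let $\nu$ be the law of $(Y,\omega+v\,g(Y,\omega))$.

\begin{theorem}[general noise]\label{thmgen}
Let $p(y|z)$ be bounded, continuous in $y$, and not even, and assume that $p_2(\cdot|0)$ has finite entropy. Consider a regular sequence of problems satisfying \eqref{prior}, such that $\|X\|^2/n\to1$ and $V\to v\in(0,1)$ in probability. Let $(\hat x_\eta,\hat z_\eta)$ minimize\footnote{We set $\hat x_\eta=0$ if no feasible pair has a finite value. This event has vanishing probability.} $H_v(x,z)$ subject to
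\begin{gather}
\|z-Ax\|\le\eta\sqrt n,\qquad \big|\,\|x\|^2/n-(1-v)\big|\le\eta,\label{C1}\\
d\big(\hist(Y,z),\nu\big)\le\eta.\label{C2}
\end{gather}
Then
\[
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \tfrac1n\,\E\|\hat x_\eta-\E(X|A,Y)\|^2=0 .
\]
If $z\mapsto p(y|z)$ is log-concave for every $y$, the same holds without the constraint \eqref{C2}.
\end{theorem}

No continuity in $z$ is assumed, and the prior need not be a product or log-concave.

\begin{example}[Poisson and binary measurements]
Let $Y_i$ be Poisson with intensity $\lambda(\<a_i,X\>)$. If $\lambda(z)=e^z$ or $\lambda(z)=\log(1+e^z)$, the likelihood is log-concave and only \eqref{C1} is needed. The loss \eqref{loss} is then a smoothed version of the Kullback--Leibler data-fidelity term. Logistic, probit and noiseless one-bit measurements are also log-concave. With \eqref{C2}, any intensity $\lambda$ that is not even and grows at most exponentially is allowed, including intensities with saturation or dark current.
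\end{example}

\begin{remark}
Take an i.i.d.\ prior with unit second moment and finite fourth moment, and a noise model covered both by Theorem~\ref{thmgen} and by Barbier et al.\ \cite{BKMMZ19}. They show that, for almost every $\delta$, two posterior samples satisfy $|\<X^1,X^2\>|/n\to q(\delta)$ in probability, with $q$ explicit. By Helly's theorem and Lemma~\ref{gram} below, the problems are then regular and $V\to1-q(\delta)$ for almost every $\delta$. Our proofs do not use this formula.
\end{remark}

Theorems~\ref{thmadd} and~\ref{thmgen} and Corollary~\ref{coruni} are proved in Section~\ref{main}.

\subsection{Discussion and extensions}
The noise model affects the penalty only through the number $\gamma$. Plug-and-play methods \cite{VBW13} insert a Gaussian denoiser as the proximity operator in a solver for \eqref{var}. Our results show that, with the loss \eqref{loss} and the exact denoiser at one noise level, the underlying optimization problem is asymptotically Bayes optimal even when the actual noise is far from Gaussian. As the prior is arbitrary, rows with a well-conditioned covariance $S/n$ are covered by applying the theorems to $S^{1/2}X$.

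The constraint \eqref{C2} is reminiscent of Nikolova's requirement \cite{N07} that an estimate should reproduce the distributions of the model. Here the distribution to reproduce is that of a posterior mean.

Some limits should be kept in mind. The results are asymptotic and use the Gaussian law of $A$, so they do not address exact identities for denoising. They concern global minimizers. If the prior and the additive noise are log-concave, each $H_v$ is convex. In general we give no efficient algorithm, and none is expected in the computationally hard regimes discussed in \cite{CM22,BKMMZ19}, which the theorems include. We leave open when the constraints of Theorem~\ref{thmgen} can be removed, as well as the treatment of even noise models such as phase retrieval.

\section{Why is the global minimizer the MMSE estimator?}\label{main}

The proofs compare $H_v$ with the marginal likelihood
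\[
Z=Z(A,Y):=\int\prod_{i\le m}p(Y_i|\<a_i,x\>)\,P(dx).
\]
After some reminders, we show that $H_v$ reaches the value $-\log Z+o(n)$ near the MMSE estimator. We then show that $y\mapsto\exp(-\min H_v)$ has average total mass at most $e^{o(n)}$, so it cannot be much larger than the true density $Z$. The mass is exponentially small when the minimization is restricted to points that disagree with a held-out block of measurements. This locates the minimizer. We treat additive noise first and general noise afterwards.

We write w.h.p.\ for ``with probability tending to one'', and $B:=\sup p$. By \eqref{prior}, for any sequence $k=k_n$, both $X$ and $x_k$ lie in $\B$ w.h.p., and $V\le R^2+o_\PP(1)$. Also $\|A\|\le C_0:=2+\sqrt\delta$ w.h.p. All suprema below are suprema of Borel functions and hence universally measurable. Minimizers are chosen measurably.

\subsection{Reminders on proximity operators and Cram\'er transforms}
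Let $\Lambda_\gamma(t):=\log\E\exp(\<t,X\>-\frac\gamma2\|X\|^2)$ and let $\Lambda_\gamma^*$ be its convex conjugate. Expanding the squares in \eqref{pen}, and taking $r=x$ for the inequality, we get
\begin{equation}\label{phi}
\ph_\gamma(x)=\Lambda_\gamma^*(x)-\tfrac\gamma2\|x\|^2\ge0 .
\end{equation}

If $p_v(y|\omega)>0$, let $Q_{y,\omega}$ be the law on $\RR$ with density proportional to $p(y|u)e^{-(u-\omega)^2/2v}$. Its Laplace transform at $t$ is $e^{t\omega+vt^2/2}\,p_v(y|\omega+vt)/p_v(y|\omega)$. Its mean is therefore $\omega+vg(y,\omega)$, which is nondecreasing in $\omega$, and its Cram\'er transform is
\begin{equation}\label{cramer}
I_{y,\omega}(z)=\ell_v(y,z)+\tfrac1{2v}(z-\omega)^2+\log p_v(y|\omega).
\end{equation}
This function is convex and nonnegative, and it vanishes at the mean. In particular $\ell_v(y,z)+z^2/2v$ is convex in $z$. By \eqref{loss}, $\ell_v$ is lower semi-continuous (lsc) in $(y,z)$ and $\ell_v\ge-\log B$. If $Y\sim p(\cdot|\omega+\sqrt v\xi)$, then $\sqrt v\,g(Y,\omega)=\E(\xi|Y,\omega)$, so $vJ\le1$. Moreover $J>0$, since our noise models are not constant in $z$.

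\subsection{Reminders on coding and Gaussian comparison}
Given $A$, the vector $Y$ has density $Z$. Hence, for any $S(A,y)\ge0$, Markov's inequality gives
\begin{equation}\label{markov}
\PP\big(S(A,Y)\ge tZ\big)\le t^{-1}\,\E\int S(A,y)\,dy,\qquad t>0 .
\end{equation}
This is a classical tool of universal coding \cite{B85}, as is the idea of integrating a maximized likelihood \cite{S87}.

For $f:\RR^n\to[-\infty,\infty)$ and $G\sim\N(0,I_n)$, define
\[
\W_\gamma[f]:=\E\sup_x\exp\big(f(x)+\sqrt\gamma\<G,x\>-\tfrac\gamma2\|x\|^2\big)
=\int\sup_x e^{f(x)-\frac12\|u-\sqrt\gamma x\|^2}\frac{du}{(2\pi)^{n/2}} .
\]
This is a weighted Wills functional; see \cite{V96}, and \cite{M23} for its link with coding. It is invariant under translations of $f$. If $G'$ is an independent copy of $G$, then
\begin{equation}\label{wills}
\E\,\W_\gamma\big[f+\sqrt{\gamma'}\<G',\cdot\>-\tfrac{\gamma'}2\|\cdot\|^2\big]=\W_{\gamma+\gamma'}[f],
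\qquad
\W_\gamma[-\ph_\gamma]=\E\,e^{\Lambda_\gamma(\sqrt\gamma G)}=1 .
\end{equation}
The last identity is the reason why the prior can be arbitrary.

\begin{theorem}[{Gordon \cite[Lemma 3.1]{G88}}]\label{gordon}
Let $\Gamma\in\RR^{k\times n}$, $\zeta\in\RR$, $G\in\RR^n$ and $h\in\RR^k$ have independent $\N(0,1)$ entries. Consider finitely many $x_t\in\RR^n$, continuous functions $c_t$, and a sphere $\mathcal U\subset\RR^k$ centered at $0$. Then
$\min_t\max_{u\in\mathcal U}\{\<u,\Gamma x_t\>+\zeta\|u\|\|x_t\|+c_t(u)\}$
stochastically dominates
$\min_t\max_{u\in\mathcal U}\{\|u\|\<G,x_t\>+\|x_t\|\<h,u\>+c_t(u)\}$.
\end{theorem}

\begin{lemma}\label{expgordon}
Let $A\in\RR^{k\times n}$ have i.i.d.\ $\N(0,1/n)$ entries, let $\beta>0$, and put $\gamma=\beta^2/n$. For any family $(x_t,z_t,f_t)$ in $\RR^n\times\RR^k\times\RR$, with $r_t:=\|x_t\|/\sqrt n$,
\[
\E\sup_t e^{f_t-\beta\|Ax_t-z_t\|}\le\E\sup_t e^{f_t+\sqrt\gamma\<G,x_t\>-\frac\gamma2\|x_t\|^2-\beta\|r_th-z_t\|}.
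\]
\end{lemma}

\begin{proof}
By separability and monotone convergence we may take the family finite. Multiply the $t$-th term on the left by $\exp(-\sqrt\gamma\,\zeta\|x_t\|-\frac\gamma2\|x_t\|^2)$, which has mean one. By Jensen's inequality the expectation does not decrease. Now apply Theorem~\ref{gordon} to the vectors $x_t/\sqrt n$, the sphere of radius $\beta$, and $c_t(u)=-\<u,z_t\>-f_t+\frac\gamma2\|x_t\|^2$. Compose with the decreasing function $s\mapsto e^{-s}$ and replace $G$ by $-G$.
\end{proof}

\subsection{The objective function near the MMSE estimator}
In this subsection the problems are regular. The noise is either as in Theorem~\ref{thmadd}, or as in Theorem~\ref{thmgen} with $\|X\|^2/n\to1$ in probability. Regularity forces posterior samples to be nearly orthogonal around their mean.

\begin{lemma}\label{gram}
Let $m'\in\{m-2,m\}$ and let $X^1,X^2$ be independent samples from the posterior given $\D_{m'}$. Up to $o_\PP(n)$, both $\<X^1,X^2\>$ and $\<X^1,x_{m'}\>$ equal $\|x_{m'}\|^2$, and $\|X^1\|^2$ equals $\E(\|X\|^2|\D_{m'})$.
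\end{lemma}

The proof is in Appendix~\ref{pfgram}. Since $X$ is itself a posterior sample,
\begin{equation}\label{self}
\<X,x_m\>=\|x_m\|^2+o_\PP(n),\qquad \|X-x_m\|^2=nV+o_\PP(n).
\end{equation}

\begin{lemma}\label{attain}
Let $v_0,\theta>0$ and $\theta_n\to0$. Let $\V\subset[v_0,2R^2]$ be a deterministic set of $O(n)$ values for which $J$ is defined. W.h.p., for each $v\in\V$ with $|v-V|\le\theta_n$, there are $x,\bar x\in\B$, both within distance $\theta\sqrt n$ of $x_m$, such that
\[
H_v(x,A\bar x)\le-\log Z+\theta n .
\]
\end{lemma}

The proof, in Appendix~\ref{pfattain}, uses \eqref{phi} and \eqref{cramer} to read $H_v$ as a large deviation rate for the average of many posterior samples. The use of many nearly orthogonal samples is borrowed from spin glass theory \cite{S24,CPS23}.

\subsection{Additive noise}
In this subsection $p$ is as in Theorem~\ref{thmadd}. We write $p_v(y|\omega)=p_v(y-\omega)$ and $\ell_v(y,z)=\ell_v(y-z)$. Condition \eqref{growth} lets us merge the two points of Lemma~\ref{attain} and handle small $V$.

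\begin{lemma}\label{attainadd}
For a regular sequence of problems,
\[
\min\{H_v(x):x\in\B,\ v\in\V_n,\ v\ge V\}\le-\log Z+o_\PP(n).
\]
If $V\to v>0$ in probability, then also $\min_\B H_v\le-\log Z+o_\PP(n)$.
\end{lemma}

The proof is in Appendix~\ref{pfattainadd}. The lower bound rests on a one-dimensional fact, which takes the place of log-concavity.

\begin{lemma}\label{concave}
For $t>0$, let $u_t(w):=\sup_z\exp\big(-\ell_v(z)-\frac1{2t}(w-z)^2\big)$ and $N(t):=\int_\RR u_t$. Then $u_v=p_v$, the function $N$ is concave, and
\[
N(t)\le1+\tfrac12(t-v)J(v),\qquad\forall\,t>0 .
\]
\end{lemma}

The proof is in Appendix~\ref{pfconcave}. The statement is akin to the concavity of the parallel volume on the line \cite{FM14}; functional versions of the parallel volume are studied in \cite{M16}.

Fix $\vartheta>0$ such that $\hat p(\vartheta):=\int e^{\mathrm i\vartheta w}p(w)\,dw$ has modulus at least $1/2$. Set
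\[
T(w):=\mathrm{Re}\big(e^{\mathrm i\vartheta w}/\hat p(\vartheta)\big),\qquad \tau(s):=e^{-\vartheta^2s/2}.
\]
Then $|T|\le2$ and $\int Tp_s=\tau(s)$, so $T$ detects how much Gaussian noise has been added to $p$.

\begin{lemma}\label{blockadd}
There is $C=C(p,R)\ge2$ such that, for all $k\ge1$, $v\ge1/n$, $|\lambda|\le1$, $c\in\B$ and $f$,
\begin{multline*}
\E\int_{\RR^k}\sup_{x\in\B}\exp\Big\{f(x)-\sum_{i\le k}\big[\ell_v(y_i-\<a_i,x\>)-\tfrac12vJ\big]\\
+\lambda\sum_{i\le k}\big[T(y_i-\<a_i,c\>)-\tau(v+\tfrac1n\|x-c\|^2)\big]\Big\}\,dy
\ \le\ Ck^2n\,e^{C\lambda^2k}\,\W_{kJ/n}[f].
\end{multline*}
\end{lemma}

The proof is in Appendix~\ref{pfblockadd}.

\begin{proof}[Proof of Theorem~\ref{thmadd}]
Let $\V=\{v\}$ in case (a) and $\V=\V_n$ in case (b). Fix $\eps\in(0,1)$ and put $k:=m-\lfloor(1-\eps)m\rfloor$. Let $c$ be the projection of $x_{m-k}$ onto $\B$, so that $c=x_{m-k}$ w.h.p. Set $\bar T:=\frac1k\sum_{i>m-k}T(y_i-\<a_i,c\>)$.

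Fix the first $m-k$ rows and observations, which determine $c$, and apply Lemma~\ref{blockadd} to the last $k$. The penalty and the terms of the first block go into $f$. Then apply the lemma with $\lambda=0$ to the first $m-k$ rows. By \eqref{wills}, for $v\in\V$ and $|\lambda|\le1$,
\[
\E\int\sup_{x\in\B}\exp\Big\{-H_v(x)+\lambda k\big[\bar T-\tau(v+\tfrac1n\|x-c\|^2)\big]\Big\}\,dy\le n^{O(1)}e^{C\lambda^2k}.
\]
Use \eqref{markov} with a union bound over $v\in\V$ and $\lambda\in[-1,1]\cap\frac1n\mathbb Z$, and optimize over $\lambda$. W.h.p., for all $x\in\B$ and $v\in\V$,
\[
H_v(x)+\log Z\ge\tfrac k{4C}\big[\bar T-\tau(v+\tfrac1n\|x-c\|^2)\big]^2-O(\log n).
\]
Given $X$ and $\D_{m-k}$, the last $k$ residuals $Y_i-\<a_i,c\>$ are i.i.d.\ with density $p_s$, where $s=\|X-c\|^2/n$. Hence $\bar T=\tau(s)+o_\PP(1)$. Since $|\tau'|$ is bounded below on bounded sets, there is $\kappa=\kappa(p,R)>0$ such that, uniformly in $x\in\B$ and $v\in\V$,
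\begin{equation}\label{sep}
H_v(x)+\log Z\ge\kappa k\Big(v+\tfrac1n\|x-c\|^2-\tfrac1n\|X-c\|^2\Big)^2-o_\PP(n).
\end{equation}

Let $(\hat x,\hat v)$ be the minimizer, with $\hat v=v$ and $\eta=0$ in case (a). We claim that
\begin{equation}\label{near}
\hat v\ge V-o_\PP(1),\qquad H_{\hat v}(\hat x)+\log Z\le2R^2\eta n+o_\PP(n).
\end{equation}
In case (a) this follows from $V\to v$ and Lemma~\ref{attainadd}. In case (b) that lemma gives $H_{\hat v}(\hat x)+\log Z\le\eta n(\hat v-V)+o_\PP(n)$. The left side is at least $-o_\PP(n)$ by \eqref{sep}, and both claims follow.

Put $\Delta:=\|x_m-x_{m-k}\|/\sqrt n$, so that $\E\Delta^2=\mmse_{m-k}-\mmse_m$. Replacing $c$ by $x_m$ changes the parenthesis in \eqref{sep} by $O(R\Delta)$ w.h.p. With \eqref{self} and \eqref{near}, we get
\[
\tfrac1n\|\hat x-x_m\|^2\le C'\big(\Delta+\sqrt{\eta/(\eps\delta)}\big)+o_\PP(1),\qquad C'=C'(p,R).
\]
The left side is uniformly integrable by \eqref{prior}, hence
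\begin{equation}\label{quant}
\limsup_n\tfrac1n\E\|\hat x-x_m\|^2\le C'\Big(\limsup_n\sqrt{\mmse_{\lfloor(1-\eps)m\rfloor}-\mmse_m}+\sqrt{\eta/(\eps\delta)}\Big).
\end{equation}
Let $\eta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coruni}]
Fix $\eta$ and set $\eps=\sqrt\eta$. Choose dimensions and priors along which the upper limit is attained. Passing to a subsequence, we may assume that $\mmse_{\lfloor\delta n\rfloor}\to\mathcal M(\delta)$ for all $\delta>0$, where $\mathcal M$ is nonincreasing with values in $[0,R^2]$. For almost every $\delta$, the function $\mathcal M$ is continuous at $\delta$ and at $(1-\eps)\delta$. Then \eqref{quant} applies to $m=\lfloor\delta n\rfloor$, and the difference under the first root tends to $\mathcal M((1-\eps)\delta)-\mathcal M(\delta)$. The integral of this difference over $[\delta_1,\delta_2]$ is $O(\eps)$. The errors are bounded, so Fatou's lemma and the Cauchy--Schwarz inequality give the bound $O(\sqrt\eps+\sqrt{\eta/\eps})=O(\eta^{1/4})$.
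\end{proof}

\subsection{General noise models}
We now work under the assumptions of Theorem~\ref{thmgen}, and set $q:=1-v$. Let $\pi:=p_1(\cdot|0)$ and $S_0:=-\int\pi\log\pi$. H\"older's inequality gives $p_2(y|0)\le C\pi(y)^{1/3}$. Hence $\log\pi$ is integrable against $p_2(\cdot|0)$. As $p_\rho(\cdot|0)\le2p_2(\cdot|0)$ for $\rho\in[\frac12,2]$, it is uniformly integrable against these densities, and $S_0$ is finite.

For $\alpha\in[-1,1]$, let $\mu_\alpha$ be the law of $(Y,b)$, where $\xi$ and $b$ are jointly standard Gaussian with correlation $\alpha$ and $Y\sim p(\cdot|\xi)$. Since $p$ is not even, there is a bounded $f_0$ such that $F_0(z):=\int f_0(y)p(y|z)\,dy$ is not almost everywhere even. So some Hermite polynomial $\mathrm{He}_j$ of odd degree has $c_0:=\E F_0(\xi)\mathrm{He}_j(\xi)\ne0$, and
\begin{equation}\label{hermite}
\int f_0(y)\,\mathrm{He}_j(b)\,d\mu_\alpha(y,b)=c_0\,\alpha^j .
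\end{equation}
Thus the continuous map $\alpha\mapsto\mu_\alpha$ is injective.

The role of Lemma~\ref{concave} is now played by a transport inequality.

\begin{lemma}\label{transport}
Let $\alpha^2+r^2=q$, and let $(Y,b,h,U)$ be real random variables with $Y\sim\pi$. Assume that $(Y,U)\sim\nu$, or that $p(y|\cdot)$ is log-concave for all $y$. Then
\[
\KL\big(\law(Y,b,h)\,\big\|\,\pi\otimes\N(0,I_2)\big)+\E\,\ell_v(Y,U)+\sqrt J\,\|U-\alpha b-rh\|_{L^2}\ \ge\ S_0+\tfrac12vJ,
\]
and equality implies $(Y,b)\sim\mu_\alpha$.
\end{lemma}

The proof is in Appendix~\ref{pftransport}. For a block of $k$ rows, let
\[
\Y_\eta:=\Big\{y:\ d(\hist(y),\pi)\le\eta,\ -\textstyle\sum_i\log\pi(y_i)\le k(S_0+\eta)\Big\}.
\]
Call $(x,z)\in\RR^n\times\RR^k$ {\em $\eta$-admissible} if $|\,\|x\|^2/n-q|\le\eta$ and $d(\hist(y,z),\nu)\le\eta$. The second condition is omitted in the log-concave case.

\begin{lemma}\label{blockgen}
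There are numbers $\kappa(\eps,\eta)$, for $\eps\ge0$ and $0<\eta\le v$, with
\[
\liminf_{\eta\to0}\kappa(0,\eta)\ge0,\qquad\liminf_{\eta\to0}\kappa(\eps,\eta)>0\quad\text{if }\eps>0,
\]
such that the following holds. Let $A$ have $k$ rows. Uniformly in $n$, in $f$, and in $\ee\in\RR^n$ with $\|\ee\|^2=n$,
\begin{multline*}
\E\int_{\Y_\eta}\sup_{x,z}\exp\Big\{f(x)-\sum_{i\le k}\big[\ell_v(y_i,z_i)-\tfrac12vJ\big]-\sqrt{kJ}\,\|z-Ax\|\Big\}\,dy\\
\le e^{-k\kappa(\eps,\eta)+o(k)}\,\W_{kJ/n}[f].
\end{multline*}
The supremum is over the $\eta$-admissible pairs such that $d(\hist(y,A\ee),\mu_{\<x,\ee\>/n})\ge\eps$.
\end{lemma}

The proof is in Appendix~\ref{pfblockgen}. We also need the MMSE estimator to satisfy the constraints, which is proved in Appendix~\ref{pfcavity}.

\begin{lemma}\label{cavity}
In probability, $\|x_m\|^2/n\to q$ and $d(\hist(Y,Ax_m),\nu)\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmgen}]
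Write $(\hat x,\hat z)=(\hat x_\eta,\hat z_\eta)$. If $\theta$ is small compared with $\eta$, Lemma~\ref{cavity} shows that the pair $(x,A\bar x)$ of Lemma~\ref{attain} is feasible w.h.p. Hence, w.h.p.,
\begin{equation}\label{upper}
H_v(\hat x,\hat z)+\sqrt{mJ}\,\|\hat z-A\hat x\|+\log Z\le C\eta n,
\end{equation}
with $C$ independent of $\eta$.

Once $(\hat x,\hat z)$ is chosen, permute the $m$ measurements and the entries of $\hat z$ by a common uniform permutation. This changes neither $x_m$ nor the law of $(X,\D_m)$. Fix $\eps\in(0,1)$, put $k:=m-\lfloor(1-\eps)m\rfloor$, and split the measurements into the first $m-k$ and the last $k$. By the law of large numbers for sampling without replacement, $(\hat x,\hat z)$ is $2\eta$-admissible on both blocks w.h.p. Given $X$, the $Y_i$ are i.i.d.\ with density $p_\rho(\cdot|0)$, where $\rho=\|X\|^2/n\to1$. So both blocks of $Y$ lie in $\Y_{2\eta}$ w.h.p.

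Let $\ee:=\sqrt n\,x_{m-k}/\|x_{m-k}\|$, with a fixed choice if $x_{m-k}=0$. Let $\hat\mu$ be the empirical distribution of $(Y_i,\<a_i,\ee\>)$ over the last block. Apply Lemma~\ref{blockgen} to the last block with parameters $(\eps,2\eta)$, then to the first block with $(0,2\eta)$, and use \eqref{wills} and \eqref{markov}. By the Cauchy--Schwarz inequality, the two norm terms add up to at most $\sqrt{mJ}\|z-Ax\|$. So w.h.p., every pair that is $2\eta$-admissible on both blocks and has $d(\hat\mu,\mu_{\<x,\ee\>/n})\ge\eps$ satisfies
\[
H_v(x,z)+\sqrt{mJ}\,\|z-Ax\|+\log Z\ge k\,\kappa(\eps,2\eta)+(m-k)\,\kappa(0,2\eta)-o(n).
\]
For $\eta$ small enough, depending on $\eps$, this is incompatible with \eqref{upper}. Therefore $d(\hat\mu,\mu_{\<\hat x,\ee\>/n})<\eps$ w.h.p.

On the other hand, the law of large numbers given $(X,\D_{m-k})$ shows that $d(\hat\mu,\mu_{\alpha_0})\to0$ in probability, where $\alpha_0:=\<X,\ee\>/(\sqrt n\|X\|)$. Let $\varpi(\eps):=\sup\{|\alpha-\alpha'|:d(\mu_\alpha,\mu_{\alpha'})\le2\eps\}$. By injectivity and compactness, $\varpi(\eps)\to0$ as $\eps\to0$. We have shown that
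\[
\tfrac1n|\<\hat x-X,x_{m-k}\>|\le2R\,\varpi(\eps)+o_\PP(1).
\]
Put $\Delta:=\|x_m-x_{m-k}\|/\sqrt n$. By \eqref{self} and Lemma~\ref{cavity}, $\<\hat x,x_m\>/n\ge q-C(\varpi(\eps)+\Delta)-o_\PP(1)$. Since $\|\hat x\|^2/n\le q+\eta$ and $\|x_m\|^2/n\to q$,
\[
\tfrac1n\|\hat x-x_m\|^2\le\eta+2C\big(\varpi(\eps)+\Delta\big)+o_\PP(1).
\]
Take expectations as in \eqref{quant}, then let $\eta\to0$ and $\eps\to0$.
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{gram}}\label{pfgram}
Let $\Sigma$ be the posterior covariance given $\D_{m'}$, and let $\ee$ be a top eigenvector with $\|\ee\|^2=n$. Put $\alpha:=\<X,\ee\>/n$, $\rho:=\|X\|^2/n$, $b_i:=\<a_i,\ee\>$ and $k:=\lceil\sqrt n\rceil$. Given $(X,\D_{m'})$, the pairs $(Y_i,b_i)$ with $m'<i\le m'+k$ are i.i.d.

For additive noise, the conditional means of $e^{\mathrm i\vartheta Y_i}$ and of $b_ie^{\mathrm i\vartheta Y_i}$ are $\hat p(\vartheta)\tau(\rho)$ and $\mathrm i\vartheta\alpha\,\hat p(\vartheta)\tau(\rho)$. For general noise, as in \eqref{hermite}, the conditional mean of $f_0(Y_i)\mathrm{He}_j(b_i)$ is
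\[
(\alpha/\sqrt\rho)^j\,\E_\xi F_0(\sqrt\rho\,\xi)\mathrm{He}_j(\xi)=c_0\alpha^j+o_\PP(1).
\]
In both cases, empirical averages give a function of $\D_{m'+k}$ within $o_\PP(1)$ of $\alpha$. Likewise $\rho$ is within $o_\PP(1)$ of a function of $\D_{m'}$: use the average of $e^{\mathrm i\vartheta Y_i}$ over $i\le m'$ in the first case, and the constant $1$ in the second.

By \eqref{prior}, $\alpha$ is bounded in $L^4$ and $\rho$ in $L^2$. Truncating these estimators therefore shows that $\alpha-\E(\alpha|\D_{m'+k})\to0$ in $L^2$ and $\rho-\E(\rho|\D_{m'})\to0$ in $L^1$. The latter is the last claim of the lemma. The former gives
\[
\frac{\E\|\Sigma\|}n=\E\big(\alpha-\E(\alpha|\D_{m'})\big)^2=\frac{\E\<x_{m'+k}-x_{m'},\ee\>^2}{n^2}+o(1)\le\mmse_{m'}-\mmse_{m'+k}+o(1),
\]
which tends to zero by regularity. Given $\D_{m'}$, the variables $\<X^1-x_{m'},x_{m'}\>$ and $\<X^1-x_{m'},X^2-x_{m'}\>$ are centered. Their variances are at most $\|\Sigma\|\|x_{m'}\|^2$ and $\|\Sigma\|\,\mathrm{tr}\,\Sigma$, which are $o_\PP(n^2)$. \qed

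\subsection{Proof of Lemma~\ref{attain}}\label{pfattain}
Fix an integer $K\ge2$. Constants $C$ depend only on $R,\delta,v_0$. Let $X^1,\dots,X^K$ be independent posterior samples given $\D_m$, and let $\bar x$ be their average. For a sequence $\theta_n'\to0$, let $\mathcal E_v$ be the event that $\|A\|\le C_0$, that all $X^j\in\B$, and that the matrix $(\<X^j,X^l\>/n)_{j,l}$ is within $\theta'_n$ of $q\mathbf 1\mathbf 1^T+vI_K$ for some $q\in[0,4R^2]$. By Lemma~\ref{gram}, we can choose $\theta'_n$ so that w.h.p.\ $\mathcal E_v$ holds for all $v$ with $|v-V|\le\theta_n$. The same lemma gives $\|\bar x-x_m\|^2=nV/K+o_\PP(n)$.

Cover $\B$ by at most $(1+4R\sqrt K)^n$ closed balls of radius $\sqrt{n/K}$, and call their intersections with $\B$ cells. For each $v$, fix a minimizer of $\Lambda^*_\gamma$ on each cell. Let $x$ be the minimizer in the first cell that contains $\bar x$. Define
\[
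\Xi_v:=(K-1)\Big[\sum_i\ell_v(Y_i,\<a_i,\bar x\>)+\log Z\Big]+K\Lambda_\gamma^*(x)-\tfrac\gamma2\sum_j\|X^j\|^2 .
\]
In $\E[\mathbf 1_{\mathcal E_v}e^{\Xi_v}]$ the powers of $Z$ cancel, because $Y$ has density $Z$ and each sample contributes $1/Z$. With $\tilde P(dx'):=e^{-\gamma\|x'\|^2/2}P(dx')$ and $\mathbf z_i:=(\<a_i,x^j\>)_{j\le K}$, this gives
\begin{equation}\label{first}
\E[\mathbf 1_{\mathcal E_v}e^{\Xi_v}]=\int e^{K\Lambda_\gamma^*(x)}\ \E_A\Big[\mathbf 1_{\mathcal E_v}\prod_{i\le m}\Psi(\mathbf z_i)\Big]\prod_j\tilde P(dx^j),
\end{equation}
where $\Psi(\mathbf z):=\int e^{(K-1)\ell_v(y,\bar z)}\prod_jp(y|z^j)\,dy$ and $\bar z:=\frac1K\sum_jz^j$.

{\bf Step 1: the rows.} The vectors $\mathbf z_i$ are i.i.d.\ Gaussian, with covariance $(\<x^j,x^l\>/n)_{j,l}$. On $\mathcal E_v$ we have $\sum_i\|\mathbf z_i\|^2\le CKn$. On that set, their joint density is at most $e^{o(n)}$ times the one with covariance $q\mathbf 1\mathbf 1^T+vI_K$, since this matrix has eigenvalues at least $v_0$.

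Under the latter covariance we can write $z^j=\omega+\sqrt v\,\xi_j$, with $\omega,\xi_1,\dots,\xi_K$ independent. If $\bar z$ is the average of $K$ samples of $Q_{y,\omega}$, Chernoff's bound on both sides of the mean gives $\PP(KI_{y,\omega}(\bar z)>t)\le2e^{-t}$. Hence $\E\,e^{(K-1)I_{y,\omega}(\bar z)}\le2K$. By \eqref{cramer}, $\ell_v(y,\cdot)\le I_{y,\omega}-\log p_v(y|\omega)$, so
\[
\E(\Psi(\mathbf z)\,|\,\omega)=\int p_v(y|\omega)^K\,\E_{Q_{y,\omega}^{\otimes K}}\big[e^{(K-1)\ell_v(y,\bar z)}\big]\,dy\le2K\int p_v(y|\omega)\,dy=2K .
\]
The inner expectation in \eqref{first} is thus at most $e^{o(n)}(2K)^m$.

{\bf Step 2: the prior.} For a cell $\mathcal C$ and $t\in\RR^n$,
\[
\tilde P^{\otimes K}(\bar x\in\mathcal C)\le\exp\big(K\Lambda_\gamma(t)-K\min\nolimits_{\mathcal C}\<t,\cdot\>\big).
\]
As $\mathcal C$ is convex and compact, the minimax theorem shows that the infimum over $t$ is $\exp(-K\min_{\mathcal C}\Lambda^*_\gamma)$. Each cell therefore contributes at most $e^{o(n)}(2K)^m$ to \eqref{first}, and the total is at most $e^{Cn\log K}$.

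{\bf Step 3: conclusion.} By Markov's inequality and a union bound, w.h.p.\ $\Xi_v\le Cn\log K$ for all $v\in\V$ such that $\mathcal E_v$ holds. On $\mathcal E_v$,
\[
\sum_j\|X^j\|^2=K\|\bar x\|^2+(K-1)nv+o(n),\qquad\big|\|x\|^2-\|\bar x\|^2\big|\le8Rn/\sqrt K .
\]
Using \eqref{phi} and $n\gamma=mJ\le m/v_0$, we get $\Xi_v\ge(K-1)[H_v(x,A\bar x)+\log Z]-Cn\sqrt K$. So $H_v(x,A\bar x)+\log Z\le Cn/\sqrt K$. Taking $K$ large concludes the proof. \qed

\subsection{Proof of Lemma~\ref{attainadd}}\label{pfattainadd}
Put $L:=\log(B/p)\ge0$ and $L_v:=\ell_v+\log B\ge0$. Then
\begin{equation}\label{gibbs}
L_v(w)=\min\Big\{\int L\,dQ+\KL(Q\,\|\,\N(w,v)):\ Q\text{ has mean }w\Big\}.
\end{equation}
Indeed, for such $Q$ we have $\KL(Q\|\N(\omega,v))=\KL(Q\|\N(w,v))+(w-\omega)^2/2v$, so the Gibbs variational principle gives ``$\le$''. Equality holds for $Q\propto p\cdot\N(\omega,v)$, with $\omega$ chosen so that the mean is $w$. Such an $\omega$ exists because $p>0$. Translating $Q$ in \eqref{gibbs} and using \eqref{growth}, we get $L_v(w+u)\le C(1+L_v(w)+u^2)$.

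Let $F(w):=\sum_iL_v(w_i)$ on $\RR^m$, with $v\ge v_0$. Assume $F(w)\le Cn$ and $0<\|u\|\le\sqrt n$, and put $M:=\sqrt n/\|u\|$. Since $F+\|\cdot\|^2/2v$ is convex,
\begin{equation}\label{lip}
F(w+u)\le F(w)+\frac{F(w+Mu)}M+\frac{M\|u\|^2}{2v}\le F(w)+C'\sqrt n\,\|u\|,
\end{equation}
where $C'$ depends on $v_0$. Let $W:=Y-AX$. By \eqref{markov} with $S=\prod_ip(y_i)$, and by \eqref{growth}, w.h.p.
\[
-\log Z\le-\sum_i\log p(Y_i)+\log n\le C\Big(m+\sum_iL(W_i)+\|AX\|^2\Big)\le Cn .
\]
As $\ph_\gamma\ge0$, the points of Lemma~\ref{attain} satisfy $F(Y-A\bar x)\le Cn$. By \eqref{lip}, $H_v(x)\le-\log Z+C''\theta n$. Since $\theta$ is arbitrary, this proves the second claim. With $v=\lceil nV\rceil/n$, it also proves the first claim on the event $V\ge v_0$, for any fixed $v_0>0$.

On the event $V<v_0<1$, take $x=x_m$ and $v=\lceil n\sqrt{v_0}\rceil/n\ge V$. Let $Q$ be the posterior. The Gibbs principle gives $\ph_\gamma(x_m)\le\KL(Q\|P)+\gamma nV/2$, and $\KL(Q\|P)=\E(\sum_i\log p(W_i)|\D_m)-\log Z$. Jensen's inequality for $\ell_v(w)+w^2/2v$ gives
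\[
\sum_i\ell_v(Y_i-\<a_i,x_m\>)\le\E\Big(\sum_i\ell_v(W_i)\Big|\D_m\Big)+\frac{\|A\|^2nV}{2v}.
\]
By \eqref{gibbs}, $\ell_v(w)+\log p(w)\le D_v(w):=|\E L(w+\sqrt v\xi)-L(w)|$. Hence, w.h.p.\ on this event,
\[
H_v(x_m)+\log Z\le\E\Big(\sum_iD_v(W_i)\Big|\D_m\Big)+C_0^2\,n\sqrt{v_0}.
\]
By continuity of $L$, \eqref{growth} and dominated convergence, $\E D_v(W_1)\to0$ as $v\to0$. Apply Markov's inequality and let $v_0\to0$. \qed

\subsection{Proof of Lemma~\ref{concave}}\label{pfconcave}
The identity $u_v=p_v$ follows from \eqref{cramer}. The function $\ell_v$ is finite and semiconvex, hence continuous, so the supremum defining $u_t$ may be restricted to rational $z$. By monotone convergence, it suffices to prove concavity when $u_t=\max_if_i$, for finitely many functions $f_i=c_ie^{-(w-z_i)^2/2t}$ with distinct $z_i$ and $c_i>0$.

With $\sigma_i:=\partial_w\log f_i=(z_i-w)/t$, direct computation gives
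\begin{equation}\label{pde}
\partial_tf_i=\tfrac12\sigma_i^2f_i,\qquad
\partial_t\big(\tfrac12\sigma_i^2f_i\big)=\partial_w\big(\tfrac13\sigma_i^3f_i\big)-\tfrac1{12}\sigma_i^4f_i .
\end{equation}
So $N'(t)=\frac12\int\sigma^2u_t$, where $\sigma:=\partial_w\log u_t$, and $N'$ is continuous.

Three of the $f_i$ take a common value at some point exactly when the corresponding lines $w\mapsto z_iw-z_i^2/2+t\log c_i$ are concurrent. This is an affine condition on $t$ that fails at $t=0$. Outside finitely many $t$, the function $u_t$ therefore has a locally constant number of kinks, and they move smoothly.

At a kink, let $\sigma_-<\sigma_+$ be the left and right values of $\sigma$. Differentiating the equality of the two adjacent $f_i$ shows that the kink has velocity $-(\sigma_-+\sigma_+)/2$. By \eqref{pde}, its contribution to $N''$ is the value of $u_t$ at the kink times
\[
-\frac{\sigma_-+\sigma_+}2\cdot\frac{\sigma_-^2-\sigma_+^2}2+\frac{\sigma_-^3-\sigma_+^3}3=-\frac{(\sigma_+-\sigma_-)^3}{12}.
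\]
Hence
\[
N''(t)=-\frac1{12}\int\sigma^4u_t-\frac1{12}\sum_{\text{kinks}}(\sigma_+-\sigma_-)^3u_t\le0,
\]
and $N$ is concave.

Return to the original $u_t$. Its integral $N$ is nonnegative and concave with $N(v)=1$, hence finite. The point $z$ that is optimal for $t=v$ satisfies $|w-z|=v|p_v'(w)|/p_v(w)$. Using this point for all $t$, together with $e^s\ge1+s$, we get
\[
N(t)\ge1+\tfrac12v^2J\,(1/v-1/t).
\]
This smooth lower bound touches $N$ at $t=v$ with slope $J/2$. So $J/2$ is the only supergradient of $N$ at $v$. \qed

\subsection{Proof of Lemma~\ref{blockadd}}\label{pfblockadd}
Translate $x$ by $c$ and $y$ by $Ac$. This leaves $\W$ unchanged, so we may assume $c=0$ and $\|x\|\le4R\sqrt n$. Put $\beta:=\sqrt{kJ}$. The integrand does not decrease if we replace $Ax$ by a free variable $z$ and subtract $\beta\|Ax-z\|$ in the exponent. By Lemma~\ref{expgordon}, the left side is at most $\W_{kJ/n}[f]\cdot\E_h\int\sup_{0\le r\le4R}e^{\Theta(r)}dy$, where
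\[
\Theta(r):=\sup_z\Big\{-\sum_i\ell_v(y_i-z_i)-\beta\|rh-z\|\Big\}+\tfrac k2vJ+\lambda\sum_i\big[T(y_i)-\tau(v+r^2)\big].
\]
The function $\Theta$ is Lipschitz with constant $\beta\|h\|+\vartheta k$, so
\[
\sup_{0\le r\le4R}e^{\Theta(r)}\le e\,(1+\beta\|h\|+\vartheta k)\int_0^{4R+1}e^{\Theta(r)}dr .
\]

Next, $\beta\|u\|=\inf_{t>0}\{\|u\|^2/2t+ktJ/2\}$. We parametrize $t$ by $s:=(t-v)J/2$, which exceeds $s_0:=-vJ/2\ge-1/2$. Since $u_t$ is nondecreasing in $t$, the exponential of the first two terms of $\Theta$ is
\[
\sup_{t>0}\ e^{-ks}\prod_iu_t(y_i-rh_i)\le k\int_{s_0}^\infty e^{-ks}\prod_iu_t(y_i-rh_i)\,ds .
\]
For fixed $(r,s)$, the integral over $y$ now factorizes as $\prod_iM_i$, where
\[
M_i:=e^{-s}\int u_t\,e^{\lambda T_i},\qquad T_i(w):=T(w+rh_i)-\tau(v+r^2).
\]

We have $|T_i|\le3$, and $\chi_i:=\int p_vT_i$ has mean zero over $h_i$. The difference $u_t-p_v$ has the sign of $s$, and its integral is at most $s$ by Lemma~\ref{concave}. Hence $\int(u_t-p_v)e^{\lambda T_i}\le s+C|\lambda s|$, and
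\[
0\le M_i\le e^{-s}\big(1+s+\lambda\chi_i+C|\lambda s|+C\lambda^2\big).
\]
Since $1+s\ge1/2$, there is an absolute constant $c_1>0$ such that
\[
(\E M_i^2)^{1/2}\le(1+s)e^{-s}\,e^{C|\lambda|\min(|s|,1)+C\lambda^2}\le e^{C'\lambda^2-c_1\min(s^2,|s|)}.
\]
The $M_i$ are independent, and $\E(1+\beta\|h\|+\vartheta k)^2\le Ck^2n$ because $J\le1/v\le n$. Apply the Cauchy--Schwarz inequality in $h$, then integrate over $r$ and $s$. \qed

\subsection{Proof of Lemma~\ref{transport}}\label{pftransport}
We use the displacement convexity of relative entropy in the following form; see \cite{CE02} and \cite[Section 10.1.1 and Theorem 10.4.9]{AGS08}. Let $\mu,\mu^*$ have finite relative entropy with respect to $\N_q:=\N(0,q)$. Assume $d\mu^*/d\N_q=e^\psi$, with $\psi$ smooth and $\psi'\in L^2(\mu^*)$. If $\Omega\sim\mu$ and $\omega\sim\mu^*$ are coupled monotonically, then
\begin{equation}\label{displ}
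\KL(\mu\|\N_q)\ge\KL(\mu^*\|\N_q)+\E\,\psi'(\omega)(\Omega-\omega)+\tfrac1{2q}\E(\Omega-\omega)^2 .
\end{equation}

Assume that the left side in the lemma is finite. Put $\Omega:=\alpha b+rh$ and $\Omega':=rb-\alpha h$. By the chain rule, the entropy term is at least $\E\,\KL(\law(\Omega|Y)\|\N_q)$. Equality holds only if $\Omega'\sim\N_q$ is independent of $(Y,\Omega)$.

Given $Y=y$, let $\omega$ be the nondecreasing function of $\Omega$ whose law has density $p_v(y|\cdot)/\pi(y)$ with respect to $\N_q$. Then $(Y,\omega)$ is distributed as in \eqref{gamma}. Write $g=g(Y,\omega)$, $U^*:=\omega+vg$ and $S_1:=-\E\log p_v(Y|\omega)\in[-\log B,S_0]$. By \eqref{displ} and \eqref{cramer},
\begin{gather*}
\E\,\KL(\law(\Omega|Y)\|\N_q)\ge S_0-S_1+\E\,g(\Omega-\omega)+\tfrac1{2q}\E(\Omega-\omega)^2,\\
\E\,\ell_v(Y,U^*)=S_1-\tfrac12vJ .
\end{gather*}

We claim that we may assume
\begin{equation}\label{tangent}
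\E\,\ell_v(Y,U)\ge\E\,\ell_v(Y,U^*)-\E\,g(U-U^*).
\end{equation}
In the log-concave case, $p_v(y|\cdot)$ is log-concave by Pr\'ekopa's theorem. So \eqref{loss} gives
\[
\ell_v(Y,U)\ge-\log p_v(Y|U-vg)-\tfrac12vg^2\ge\ell_v(Y,U^*)-g(U-U^*).
\]
In the other case, $U$ and $U^*$ have the same law given $Y$, and $U^*$ is a nondecreasing function of $\Omega$ given $Y$. Replacing $U$ by $U^*$ then preserves $\E\,\ell_v(Y,U)$ and does not increase $\|U-\Omega\|_{L^2}$. After this replacement \eqref{tangent} is an equality.

Add the three bounds and use $\E\,g(U^*-\omega)=vJ$. The left side in the lemma is at least
\[
S_0+\tfrac12vJ+\big[\sqrt J\,\|U-\Omega\|_{L^2}-\E\,g(U-\Omega)\big]+\tfrac1{2q}\E(\Omega-\omega)^2 .
\]
The bracket is nonnegative by the Cauchy--Schwarz inequality. In case of equality, $\Omega=\omega$ and $\Omega'\sim\N_q$ is independent of $(Y,\Omega)$. Then $(b,h)$ is standard Gaussian and, given $(b,h)$, the variable $Y$ has density $p_v(\cdot|\alpha b+rh)$. Thus $(Y,b)\sim\mu_\alpha$. \qed

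\subsection{Proof of Lemma~\ref{blockgen}}\label{pfblockgen}
For a law $\lambda$ of a triple $(Y,b,h)$, let $\Phi(\lambda)$ be the infimum of
\[
\E\,\ell_v(Y,U)+\sqrt J\,\|U-\alpha b-rh\|_{L^2}
\]
over all real $\alpha,r$ and all $(Y,b,h,U)$ such that $(Y,b,h)\sim\lambda$ and
\begin{gather*}
|\alpha^2+r^2-q|\le\eta,\qquad d(\law(Y),\pi)\le\eta,\\
d(\law(Y,b),\mu_\alpha)\ge\eps,\qquad d(\law(Y,U),\nu)\le\eta .
\end{gather*}
The last constraint is omitted in the log-concave case, and $\inf\emptyset=+\infty$.

The function $\Phi$ is bounded below and weakly lsc. Indeed, along a weakly convergent sequence of laws with bounded costs, $U$ is tight because $J>0$. The constraints are closed and the cost is lsc, so we can pass to the limit along a subsequence. Define
\[
\kappa(\eps,\eta):=\min\Big\{1,\ \inf_\lambda\big[\KL(\lambda\|\pi\otimes\N(0,I_2))+\Phi(\lambda)\big]-S_0-\tfrac12vJ-\eta\Big\}.
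\]

Suppose that $\kappa_0:=\liminf_{\eta\to0}\kappa(\eps,\eta)\le0$. Sublevel sets of relative entropy are weakly compact, so the same argument gives a limit point of near-minimizers as $\eta\to0$. It satisfies the assumptions of Lemma~\ref{transport} and $d(\law(Y,b),\mu_\alpha)\ge\eps$. For this limit, the left side in Lemma~\ref{transport} is at most $S_0+vJ/2+\kappa_0$. That lemma forces $\kappa_0=0$ and $\eps=0$. This proves the two properties of $\kappa$.

Now write $x=\alpha\ee+x_\perp$ with $x_\perp\perp\ee$, and put $r:=\|x_\perp\|/\sqrt n$ and $b:=A\ee$. The vector $b$ is standard Gaussian and independent of the restriction of $A$ to $\ee^\perp$. The range of the supremum depends only on $(y,b)$. Conditionally on $b$, apply Lemma~\ref{expgordon} to the pairs $(x_\perp,z-\alpha b)$, with $\beta=\sqrt{kJ}$ and $\gamma'=kJ/n$. The left side in the lemma is at most
\[
\E\sup_xe^{f(x)+\sqrt{\gamma'}\<G,x_\perp\>-\frac{\gamma'}2\|x_\perp\|^2}\ \cdot\ e^{kvJ/2}\ \E_{b,h}\int_{\Y_\eta}e^{-k\Phi(\hist(y,b,h))}\,dy .
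\]
The first factor is at most $\W_{\gamma'}[f]$, by Jensen's inequality for the component of $G$ along $\ee$. On $\Y_\eta$ we have $1\le e^{k(S_0+\eta)}\prod_i\pi(y_i)$. Finally, let $L_k$ be the empirical distribution of $k$ samples of $\lambda_0:=\pi\otimes\N(0,I_2)$. Sanov's theorem and Varadhan's upper bound \cite[Theorem 6.2.10 and Lemma 4.3.6]{DZ98} state that, for $\Phi$ lsc and bounded below,
\[
\limsup_k\tfrac1k\log\E\,e^{-k\Phi(L_k)}\le-\inf_\lambda\big[\KL(\lambda\|\lambda_0)+\Phi(\lambda)\big].
\]
Infinite values of $\Phi$ are handled by truncation. The three bounds give the result. \qed

\subsection{Proof of Lemma~\ref{cavity}}\label{pfcavity}
We have $\|x_m\|^2/n=\E(\|X\|^2|\D_m)/n-V\to q$. By regularity, $\|x_{m-2}\|^2/n\to q$ as well. The pairs $(Y_i,\<a_i,x_m\>)$ are exchangeable. It therefore suffices to show that the last two converge jointly in law to $\nu\otimes\nu$. We use a standard cavity argument.

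Let $A'$ consist of the last two rows, let $\omega:=A'x_{m-2}\in\RR^2$, and let $Q$ be the posterior given $\D_{m-2}$. For a bounded measurable $F$ on $\RR^2$, put $F_v:=F*\N(0,vI_2)$. With $X^1,X^2$ independent samples of $Q$,
\[
\E\Big(\int F(A'x)\,Q(dx)-F_v(\omega)\Big)^2=\E\big[(F(A'X^1)-F_v(\omega))(F(A'X^2)-F_v(\omega))\big].
\]
Given $(x_{m-2},X^1,X^2)$, the vector $(\omega,A'X^1,A'X^2)$ is Gaussian. By Lemma~\ref{gram}, its covariance converges in probability to that of $(\omega^*,\omega^*+\sqrt v\xi^1,\omega^*+\sqrt v\xi^2)$, where $\omega^*\sim\N(0,qI_2)$ and $\xi^1,\xi^2\sim\N(0,I_2)$ are independent. The limit is nondegenerate, so the convergence holds in total variation, and the right side tends to zero. By truncation, $\int F(A'x)Q(dx)-F_v(\omega)\to0$ in probability for every measurable $F$ of linear growth.

Fix $y=(y_1,y_2)$. Apply this to $F(z)=p(y_1|z_1)p(y_2|z_2)$ and to $zF(z)$, and call the resulting integrals $D_n(y)\in\RR$ and $N_n(y)\in\RR^2$. They converge jointly in law to $D(y):=\prod_ip_v(y_i|\omega^*_i)$ and $D(y)\,(\omega_i^*+vg(y_i,\omega_i^*))_{i=1,2}$.

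By Bayes' rule, given $(\D_{m-2},A')$, the last two observations $Y'$ have density $D_n$, and $A'x_m=N_n(Y')/D_n(Y')$. For a continuous function $\Psi$ with values in $[0,1]$,
\[
\E\,\Psi(Y',A'x_m)=\int\E\big[D_n(y)\,\Psi\big(y,N_n(y)/D_n(y)\big)\big]\,dy .
\]
The integrand converges for each $y$, because $D_n\le B^2$. By Fatou's lemma, the lower limit is at least $\int\Psi\,d(\nu\otimes\nu)$. The same bound for $1-\Psi$ concludes the proof. \qed

\subsection{Worked example: Laplacian noise and a binary prior}\label{worked}
Let $p(w)=\frac12e^{-|w|}$, and let $\Phi_0$ be the standard Gaussian distribution function. Then
\[
p_v(r)=\tfrac12e^{v/2}\Big[e^{-r}\,\Phi_0\Big(\frac{r-v}{\sqrt v}\Big)+e^{r}\,\Phi_0\Big(-\frac{r+v}{\sqrt v}\Big)\Big].
\]
With $s:=p_v'/p_v$, we have $J(v)=\int s^2p_v$, and \eqref{cramer} gives the loss in parametric form:
\[
\ell_v\big(r+vs(r)\big)=-\log p_v(r)-\tfrac v2s(r)^2,\qquad r\in\RR .
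\]
If the entries of $X$ are independent random signs, then $\Lambda_\gamma(t)=\sum_j(\log\cosh t_j-\gamma/2)$. By \eqref{phi}, for $x\in[-1,1]^n$,
\[
\ph_\gamma(x)=\sum_{j=1}^n\Big[\tfrac{1+x_j}2\log(1+x_j)+\tfrac{1-x_j}2\log(1-x_j)+\tfrac\gamma2(1-x_j^2)\Big],
\]
and $\ph_\gamma=+\infty$ elsewhere. This penalty is nonconvex as soon as $\gamma>1$.

\end{document}
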